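\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\fro}[1]{\norm{#1}_{\mathrm F}}
\newcommand{\opn}[1]{\norm{#1}_{\mathrm{op}}}
\newcommand{\av}[1]{[\![#1]\!]}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Gap}{Gap}
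\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}

\title{The Value of Hindsight:\\[2pt] Nonuniform Restrictions and Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hindsight gain of a randomly weighted optimization problem is the expected advantage of solving it after the weights are known. For multilinear interactions $A$ of degree $r$ and independent nonnegative weights $\zeta_i$, Bei and Wu bounded it by $r\sqrt5\,\fro A(\sum_i\E\zeta_i^2)^{(r-1)/2}\sigma_{\max}$, where $\sigma_{\max}$ is the largest standard deviation of a weight. We show that $\sum_i\E\zeta_i^2$ can be replaced by $\sum_i(\E\zeta_i)^2$, with an absolute constant in front. This answers their question on nonuniform retention and contains both of their main theorems. It follows from a finer mixed-norm inequality, which also allows interactions of different degrees.

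For Max-$r$CSPs over $k$ labels, a bound through the Frobenius norm costs a factor $k^r$ in the sample size. We prove a second bound on the gain, based on entropy. It shows that
\[
O\bigl(r^3\eps^{-2}\log k\cdot\min\{\log(kr/\eps),\ r\log^2k\}\bigr)
\]
sampled variables preserve the normalized optimum within $\pm\eps$. Thus the optimal dependence $\eps^{-2}$ is compatible with polynomial dependence on $r$ and $\log k$. The previous bounds were $O_r(k^r\eps^{-2})$ and $\tilde O(r^{12}\eps^{-6}\log^2k)$. We also show that $\Omega(\eps^{-2}\log^2k)$ variables are needed to bring the gain below $\eps$, which is tight for fixed $r$ when $\eps\ge k^{-O(1)}$. Finally, we reduce the number of particles needed to estimate the ground-state energy of a bounded local Hamiltonian from $O(\eps^{-3})$ to the optimal $O(\eps^{-2})$.
\end{abstract}

\tableofcontents

\section{Introduction}

A simple way to estimate the optimum of a large problem is to keep a random set of its variables and solve what remains. This estimate is optimistic, because the solution can exploit accidents of the sample. Bei and Wu~\cite{BW26} call the resulting bias the \emph{hindsight gain}. They bound it for multilinear objectives and deduce that $\Theta(\eps^{-2})$ is the right sample size for dense constraint satisfaction problems of fixed arity and alphabet.

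Three variables are enough to see how the weights should enter such a bound. Take the objective $x_0x_1-x_0x_2$, where $x_0\in\{-1,1\}$ is free and $x_1=x_2=1$. Multiply each variable by an independent weight $\zeta_i\ge0$, with $\E\zeta_1=\E\zeta_2$. The mean objective is zero, so the gain equals
\[
\E\zeta_0\cdot\E\abs{\zeta_1-\zeta_2}.
\]
In each interaction one variable contributes its fluctuation, and the other contributes only its \emph{mean}. The general bound of~\cite{BW26} charges the other variables through their second moments. For a variable retained with probability $p$, this replaces $p$ by $\sqrt p$.

We show that means suffice in general. We then remove a second loss, the polynomial dependence on the number of labels.

\subsection{The Model: Multilinear Interactions and Finite Alphabets}\label{sec:model}

We use the model of~\cite{BW26}, extended to mixed degrees. Fix $r\ge2$. Variable $i\in[n]$ ranges over a nonempty compact subset $K_i$ of the Euclidean unit ball of $\R^D$. Each $e\subseteq[n]$ with $1\le\abs e\le r$ carries a multilinear form $A_e$ in $x_e=(x_i)_{i\in e}$. We write $\fro{A_e}$ for the Euclidean norm of its coefficients and $\fro A^2=\sum_e\fro{A_e}^2$. The collection $A$ is \emph{homogeneous} if $A_e=0$ whenever $\abs e<r$. For $a\in\R_{\ge0}^n$ put
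\[
f_A(x):=\sum_eA_e(x_e),\qquad
\Val_A(a):=\max_{x\in\prod_iK_i}f_A(a_1x_1,\dots,a_nx_n).
\]
Let $\zeta_1,\dots,\zeta_n$ be independent and nonnegative, with means $p_i$ and finite variances $\sigma_i^2$. The hindsight gain is
\[
\Gap_A(\zeta):=\E\Val_A(\zeta)-\Val_A(p).
\]
It is nonnegative, as one sees by evaluating the random objective at a maximizer for $p$.

A \emph{Max-$r$CSP over $k$ labels} consists of a table $g_e\colon[k]^e\to[0,1]$ for each $r$-element set $e\subseteq[n]$. For $\abs S\ge r$, its normalized optimum on $S$ is
\[
\val_g(S):=\max_{x\in[k]^S}\binom{\abs S}{r}^{-1}\sum_{e\subseteq S}g_e(x_e),
\qquad \val_g:=\val_g([n]).
\]
Throughout, $k\ge2$, and $C,c$ denote positive absolute constants that may change from line to line.

\subsection{Results: Two Bounds on the Hindsight Gain}

For $U\subseteq[n]$ with $\abs U\le r-1$, including $U=\emptyset$, define
\[
p_U:=\prod_{j\in U}p_j,\qquad
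s_U:=\Bigl(\sum_{i\notin U}\sigma_i^2\fro{A_{U\cup\{i\}}}^2\Bigr)^{1/2},\qquad
\Gamma:=\sum_Up_Us_U.
\]

\begin{theorem}[Independent weights]\label{thm:main}
With $c_r:=\min\{2(2^r-1)/r,\ 4\sqrt r\}$, every collection $A$ satisfies
\begin{equation}\label{eq:mixed}
\Gap_A(\zeta)\le c_r\,\Gamma.
\end{equation}
If $A$ is homogeneous, then
\begin{equation}\label{eq:frob}
\Gap_A(\zeta)\le C_r\,\bar M^{(r-1)/2}\Bigl(\frac1r\sum_i\sigma_i^2\sum_{e\ni i}\fro{A_e}^2\Bigr)^{1/2}
\le C_r\,\fro A\,\bar M^{(r-1)/2}\sigma_{\max},
\end{equation}
where $\bar M:=\sum_ip_i^2$, $\sigma_{\max}:=\max_i\sigma_i$, and $C_r:=c_r\sqrt{r/(r-1)!}<\min\{7,r\sqrt5\}$.
\end{theorem}

Theorem~1 of~\cite{BW26} is the last bound with $r\sqrt5$ in place of $C_r$ and $M=\sum_i\E\zeta_i^2$ in place of $\bar M$. The ratio $M/\bar M$ can be arbitrarily large. For Bernoulli weights,~\eqref{eq:frob} gives
\[
\Gap_A(\zeta)\le7\,\fro A\Bigl(\sum_ip_i^2\Bigr)^{(r-1)/2}\sqrt{\max_ip_i(1-p_i)}.
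\]
This is the inequality asked for in~\cite[Section~8]{BW26}, and the middle term of~\eqref{eq:frob} is the variable-by-variable refinement suggested there. Equal probabilities give their Theorem~2, with $C_r$ in place of $8r2^{r/2}$. For pairwise interactions, Proposition~\ref{prop:sharp} shows that~\eqref{eq:mixed} is also tight for nonuniform probabilities.

The tables of a Max-$r$CSP can have Frobenius norm of order $k^{r/2}$, so Theorem~\ref{thm:main} is weak for large alphabets. Our second bound depends on $k$ only through its logarithm.

\begin{theorem}[Finite alphabets]\label{thm:csp}
Let $r\le q\le n$, and let $S$ be a uniformly random $q$-element subset of $[n]$.
\begin{enumerate}
\item[(a)] Every Max-$r$CSP over $k$ labels satisfies
\[
0\le\E\val_g(S)-\val_g\le C\sqrt{\frac{r^3\log k\cdot\min\{\log(kq),\ r\log^2k\}}{q}}.
\]
\item[(b)] For all $k\ge2$ and $q\ge r\ge2$, there is a Max-$r$CSP over $k$ labels, on some number $n\ge q$ of variables, with
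$\E\val_g(S)-\val_g\ge c\min\{1,(\log k)/\sqrt q\}$.
\end{enumerate}
\end{theorem}

For fixed $r$ and $\log^2k\le q\le k^{O(1)}$, the worst-case gain is therefore $\Theta((\log k)/\sqrt q)$. For larger $q$ the two bounds differ by a factor $O_r(\sqrt{\log k})$, and we do not close this gap.

\subsection{Applications}

Table~\ref{tab} compares the resulting sample sizes with earlier ones.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{XXX}
\toprule
Problem & Previous bounds & This work\\
\midrule
Max-$r$CSPs over $k$ labels
& $O_r(k^r\eps^{-2})$~\cite{BW26}\newline $\tilde O(r^{12}\eps^{-6}\log^2k)$~\cite{BCCFM26}
& $O(r^4\eps^{-2}\log^3k)$\newline $O(r^3\eps^{-2}\log k\log(kr/\eps))$\\
The same, with $r$ fixed\newline and $\eps\ge k^{-O(1)}$
& $O(k^r\eps^{-2})$~\cite{BW26}\newline $O(\eps^{-6}\log^2k)$~\cite{BCCFM26}
& $\Theta(\eps^{-2}\log^2k)$\\
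Ground-state energy & $O(\eps^{-3})$~\cite{BW26} & $\Theta(\eps^{-2})$\\
\bottomrule
\end{tabularx}
\caption{Sample sizes for a small normalized error $\eps$. The lower bound in the second row concerns the bias of the sampled optimum, not arbitrary estimators.}\label{tab}
\end{table}

\paragraph{Max-$r$CSPs with growing arity and alphabet.}
Bernasconi, Castiglioni, Celli, Farina, and Malavolta~\cite{BCCFM26} gave the first sample bound polynomial in $r$ and $\log k$. It has accuracy dependence $\eps^{-6}$, up to logarithms. Bei and Wu asked whether such a bound can have accuracy dependence $\eps^{-2}$. It can.

\begin{theorem}[Sampling Max-$r$CSPs]\label{thm:sample}
Let $\eps,\delta\in(0,1)$. In the setting of Theorem~\ref{thm:csp}, if
\[
q\ge C\eps^{-2}\bigl(r^3\log k\cdot\min\{\log(kr/\eps),\ r\log^2k\}+r^2\log(2/\delta)\bigr),
\]
then $\abs{\val_g(S)-\val_g}\le\eps$ with probability at least $1-\delta$.
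\end{theorem}

\paragraph{Quantum ground-state energies.}
Let $H=\sum_{1\le\abs e\le r}h_e$ act on $n$ particles of dimension $d\ge2$, where $h_e$ is Hermitian and acts on the particles in $e$. Write $E_0(H)$ for its least eigenvalue and $H_S=\sum_{e\subseteq S}h_e$. Bei and Wu placed the sample size for estimating $E_0(H)$ between $\Omega(\eps^{-2})$ and $O(\eps^{-3})$. We show that their lower bound is tight. The proof is independent of Theorems~\ref{thm:main} and~\ref{thm:csp}.

\begin{theorem}[Sampling ground-state energies]\label{thm:quantum}
Suppose $\opn{h_e}\le1$ for all $e$, and let $\eps\in(0,1)$. Let $S$ be a uniformly random set of $q=\min\{n,\lceil C_{r,d}\eps^{-2}\rceil\}$ particles, for a suitable constant $C_{r,d}$. Then $\abs{(n/q)^rE_0(H_S)-E_0(H)}\le\eps n^r$ with probability at least $0.99$.
\end{theorem}

\subsection{Technical Overview}

Both bounds on the gain start from the comparison principle of~\cite{BW26}. It replaces a difference of two optima by a difference of support functions in a direction $v$ that depends on the sample.

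\paragraph{Step 1: keeping the product structure of the direction.}
Second moments appear in~\cite{BW26} because the coordinate products defining $v$ are enclosed in a Euclidean ball. We keep a separate radius for each variable, the larger of $\zeta_j$ and an independent copy. The resulting set of directions survives symmetrization. Vector contraction then gives an expression that is linear in each radius, so only means appear.

\paragraph{Step 2: chaining with resampled observations.}
Over finite alphabets the support function is a sum of maxima of $k$ linear functions. We approximate these maxima from $2^s$ random observations of the optimizer, for $s=0,1,2,\dots$. Ordinary chaining would pay the same amount at every scale. We replace each batch of observations by a resampled batch, which reveals only the information shared by two independent batches. This shared information telescopes over the scales.

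\paragraph{Step 3: summing the approximation errors.}
Once the maximizing label is known, a maximum of linear functions is linear. Together with the chain rule for information, this bounds the total error by $O(\log(kq))$. To remove $q$, we split each linear function into three spectral parts. One is measured accurately at little cost, and one is negligible. The energy of the remaining part is controlled by a supermartingale.

\subsection{Related Work}

\paragraph{Sampling dense optimization problems.}
The closest work is~\cite{BW26}, from which we take the model and the comparison principle. Bender and Krauthgamer~\cite{BK26} obtained the sample size $O(\eps^{-2})$ for MaxCut at the same time, and $O(\eps^{-2}\log k)$ for Max-$k$-Cut. Their MaxCut bound allows independent draws from a nonuniform distribution and uses a mixed norm analogous to $\Gamma$ for $r=2$. They also enlarge a sample-dependent region before symmetrizing, an idea they trace to Mendelson and Philips. Lemma~\ref{lem:onestep} carries out this argument for arbitrary degrees, domains, and independent weights.

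Polylogarithmic alphabet dependence for fixed arity goes back to Barak, Hardt, Holenstein, and Steurer~\cite{BHHS11}. The version for free games in~\cite[Section~7.2]{AIM14} is stated with a sample size linear in $\log k$. Theorem~\ref{thm:csp}(b) shows that general tables require $\log^2k$, unlike Max-$k$-Cut.

\paragraph{Rademacher averages and information.}
The contraction inequalities of Maurer~\cite{Mau16} and of Foster and Rakhlin~\cite{FR19} lose a power of $k$ on a maximum of $k$ functions. Section~\ref{sec:rad} uses the information bound on selection bias of Russo and Zou~\cite{RZ16}, chained as by Asadi, Abbe, and Verd\'u~\cite{AAV18}. The chain-rule argument in Lemma~\ref{lem:first} is the one behind correlation rounding~\cite{RT12}. Our lower bound adapts the fingerprinting protocol for the index problem in~\cite{CCMT14}.

\paragraph{Product-state approximations.}
Brand\~ao and Harrow~\cite{BH13} and Bergamaschi~\cite{Ber23} approximate dense ground-state energies by product states with normalized error $O(n^{-1/3})$. We obtain $O(n^{-1/2})$ by expanding around a product state of maximum overlap. This is the argmax rounding of Jeronimo, Wu, and Xu~\cite{JWX26}, who use it to prove optimal de Finetti theorems for symmetric states. We apply it without symmetry.

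\paragraph{Organization.}
Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:general} proves Theorem~\ref{thm:main}. Section~\ref{sec:rad} proves the Rademacher bound that Section~\ref{sec:csp} applies to Max-$r$CSPs. Section~\ref{sec:quantum} treats Hamiltonians. Theorem~\ref{thm:csp}(b) is proved in Appendix~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Support functions.}
For a compact set $Z$ let $h_Z(v)=\max_{y\in Z}\ip vy$. Put $Z_a:=\prod_ia_i\conv K_i$. Since $f_A$ is affine in each variable,
\begin{equation}\label{eq:body}
\Val_A(a)=\max_{Z_a}f_A,\qquad h_{Z_a}(v)=\sum_ia_ih_{K_i}(v_i).
\end{equation}
Each $h_{K_i}$ is $1$-Lipschitz. The next lemma is~\cite[Lemma~3.1]{BW26}, in a form that does not need homogeneity.

\begin{lemma}[Comparison principle]\label{lem:comp}
Let $F$ be a polynomial on a Euclidean space, and let $Z,Z'$ be nonempty compact sets with $Z'$ convex. There are $y\in Z$ and $z\in Z'$ such that
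\[
\max_ZF-\max_{Z'}F\le h_Z(v)-h_{Z'}(v),\qquad
v=v(y,z):=\int_0^1\nabla F(\theta y+(1-\theta)z)\,d\theta.
\]
\end{lemma}

\begin{proof}
Let $y$ maximize $F$ on $Z$. The function
$u\mapsto\int_0^1[F(\theta y+(1-\theta)u)-F(y)]\,\frac{d\theta}{1-\theta}$
is a polynomial with gradient $v(y,u)$. Let $z$ maximize it on $Z'$. First-order optimality gives $\ip vz=h_{Z'}(v)$. Hence $F(y)-F(z)=\ip v{y-z}\le h_Z(v)-h_{Z'}(v)$.
\end{proof}

\paragraph{Vector contraction.}
We write $\eta_i$ for independent uniform signs, and $\eta^{(i)}$ for independent vectors of such signs. Maurer's inequality~\cite{Mau16} states that if $\cV\subseteq(\R^D)^n$ is compact and $\psi_i\colon\R^D\to\R$ is $\abs{\delta_i}$-Lipschitz, then
\begin{equation}\label{eq:maurer}
\E\max_{v\in\cV}\sum_i\eta_i\psi_i(v_i)\le\sqrt2\,\E\max_{v\in\cV}\sum_i\delta_i\ip{\eta^{(i)}}{v_i}.
\end{equation}

\paragraph{Information.}
Mutual information $\MI(\cdot\,;\cdot)$ is measured in nats. Let $W$ be a bounded random vector, jointly distributed with a uniform sign vector $\eta$. Under the product of their laws, $\exp(\lambda\ip\eta W-\lambda^2\norm W^2/2)$ has mean at most one. The Donsker--Varadhan inequality thus gives $\lambda\E\ip\eta W-\lambda^2\E\norm W^2/2\le\MI(\eta;W)$. Optimizing over $\lambda$ yields
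\begin{equation}\label{eq:dv}
\E\ip\eta W\le\sqrt{2\,\MI(\eta;W)\,\E\norm W^2}.
\end{equation}

\section{General Hindsight Gain}\label{sec:general}

We first prove a bound that loses a factor of up to two for each random weight in an interaction. We then reduce this loss by revealing the weights in stages.

\subsection{A One-Step Bound}

\begin{lemma}\label{lem:onestep}
If the weights outside $B\subseteq[n]$ are deterministic, then
\[
\Gap_A(\zeta)\le2\sum_Up_Us_U\int_0^1(1+\theta)^{\abs{U\cap B}}\,d\theta.
\]
\end{lemma}

\begin{proof}
Take $F=f_A$. For $w\in\R^n_{\ge0}$, let $\cV(w)$ be the compact set of directions $v(y,z)$ with $\norm{y_j}\le w_j$ and $\norm{z_j}\le p_j$ for all $j$. By Lemma~\ref{lem:comp} and~\eqref{eq:body},
\[
\Val_A(\zeta)-\Val_A(p)\le\max_{v\in\cV(\zeta)}\sum_i(\zeta_i-p_i)h_{K_i}(v_i).
\]
Let $\zeta'$ be an independent copy of $\zeta$, and put $\delta_i=\zeta_i-\zeta_i'$ and $w_i=\max\{\zeta_i,\zeta_i'\}$. Jensen's inequality and $\cV(\zeta)\subseteq\cV(w)$ give
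\[
\Gap_A(\zeta)\le\E\max_{v\in\cV(w)}\sum_i\delta_ih_{K_i}(v_i).
\]
Exchanging $\zeta_i$ and $\zeta_i'$ fixes $w$ and changes the sign of $\delta_i$. We may therefore insert independent signs and apply~\eqref{eq:maurer} conditionally on $\zeta,\zeta'$:
\begin{equation}\label{eq:linear}
\Gap_A(\zeta)\le\sqrt2\,\E\max_{v\in\cV(w)}\sum_i\delta_i\ip{\eta^{(i)}}{v_i}.
\end{equation}

To bound the right side, define the multilinear form $G_U:=\sum_{i\notin U}\delta_iA_{U\cup\{i\}}(\eta^{(i)},\cdot)$, where $\eta^{(i)}$ is substituted for variable $i$. For every $x$,
\[
\sum_i\delta_i\ip{\eta^{(i)}}{\nabla_if_A(x)}=\sum_UG_U(x_U)\le\sum_U\fro{G_U}\prod_{j\in U}\norm{x_j}.
\]
Integrating along $x=\theta y+(1-\theta)z$ bounds the maximum in~\eqref{eq:linear} by
\[
\sum_U\fro{G_U}\int_0^1\prod_{j\in U}\bigl(\theta w_j+(1-\theta)p_j\bigr)\,d\theta.
\]
The form $G_U$ involves only indices outside $U$, so all factors in a summand are independent. Orthogonality of the signs gives $\E\fro{G_U}^2=2s_U^2$. Finally, $w_j=p_j$ for $j\notin B$, while $\E w_j\le\E(\zeta_j+\zeta_j')=2p_j$ for $j\in B$ by nonnegativity. Taking expectations proves the lemma.
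\end{proof}

\subsection{The General Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:onestep} with $B=[n]$ gives~\eqref{eq:mixed} with the constant $2(2^r-1)/r$.

For the other constant, place each variable independently and uniformly in one of $r$ groups $B_1,\dots,B_r$. Let $\zeta^{(u)}$ agree with $\zeta$ on $B_1\cup\dots\cup B_u$ and with $p$ elsewhere. Given the groups and $\zeta^{(u-1)}$, the vector $\zeta^{(u)}$ has independent coordinates, has mean $\zeta^{(u-1)}$, and is deterministic outside $B_u$. We apply the lemma conditionally and average over the earlier weights:
\[
\E\Val_A(\zeta^{(u)})-\E\Val_A(\zeta^{(u-1)})
\le2\sum_Up_U\,\E\Bigl[\Bigl(\sum_{i\in B_u\setminus U}\sigma_i^2\fro{A_{U\cup\{i\}}}^2\Bigr)^{1/2}\int_0^1(1+\theta)^{\abs{U\cap B_u}}d\theta\Bigr].
\]
The two factors in the bracket are independent. The first has mean at most $s_U/\sqrt r$. The second has mean $\int_0^1(1+\theta/r)^{\abs U}d\theta\le\int_0^1\exp(\theta)\,d\theta<2$. Summing over $u\in[r]$ gives $\Gap_A(\zeta)\le4\sqrt r\,\Gamma$.

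If $A$ is homogeneous, only sets of size $r-1$ contribute to $\Gamma$. For these,
\[
\sum_Up_U^2\le\frac{\bar M^{r-1}}{(r-1)!},\qquad
\sum_Us_U^2=\sum_i\sigma_i^2\sum_{e\ni i}\fro{A_e}^2\le r\sigma_{\max}^2\fro A^2.
\]
Cauchy--Schwarz gives~\eqref{eq:frob}. The constants satisfy $C_2<4.25$, $C_3<5.72$, $C_4<6.13$, and $C_r\le4r/\sqrt{(r-1)!}<4.1$ for $r\ge5$.
\end{proof}

\subsection{Sharpness}

For equal retention probabilities and fixed $r$, the order of~\eqref{eq:frob} is optimal by~\cite[Proposition~4.3]{BW26}. For pairwise interactions we can prescribe the probabilities and the individual norms, provided that each variable is duplicated and no single interaction dominates.

\begin{proposition}\label{prop:sharp}
Let $p\in[0,1]^n$, and let $(a_{ij})$ be a symmetric nonnegative matrix with zero diagonal. Suppose $\max_ia_{ij}^2\le2\sum_ip_i(1-p_i)a_{ij}^2$ for every $j$. Retain each of $2n$ variables $(i,\pm1)$ independently with probability $p_i$. There are pairwise interactions, of norm $a_{ij}$ between $(i,\alpha)$ and $(j,\beta)$, for which $\Gap_A(\zeta)\ge\Gamma/6$.
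\end{proposition}

\begin{proof}
Give each variable the two states $(1,\pm1)/\sqrt2$. If $(i,\alpha)$ has state $x$ and $(j,\beta)$ has state $x'$, let their interaction be $a_{ij}(\alpha x_1x_2'+\beta x_2x_1')/\sqrt2$. Put $W_j=\sum_ia_{ij}(\zeta_{i,1}-\zeta_{i,-1})$. Then $\Val_A(p)=0$, and
\[
\Val_A(\zeta)=\frac1{2\sqrt2}\sum_{j,\beta}\zeta_{j,\beta}\abs{W_j},\qquad
\Gamma=\sum_{j,\beta}p_j(\E W_j^2)^{1/2}.
\]
The hypothesis gives $\E W_j^4\le4(\E W_j^2)^2$, so $\E\abs{W_j}\ge\frac12(\E W_j^2)^{1/2}$ by H\"older's inequality. Since $W_j$ is independent of $\zeta_{j,\beta}$, the gain is at least $\Gamma/(4\sqrt2)$.
\end{proof}

\section{Maxima of Linear Functions over Simplices}\label{sec:rad}

This section proves the estimate that replaces vector contraction for finite alphabets. Let $J$ be a finite probability space with positive weights, and let $\ell\ge2$. Let $\cX$ be the set of arrays $x\in\R^{J\times[\ell]}$ whose rows $x(j,\cdot)$ are probability vectors. On such arrays we use the inner product
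\[
\ip hx:=\E_{j\sim J}\sum_{b\in[\ell]}h(j,b)x(j,b)
\]
and its norm.

\begin{theorem}[Rademacher bound]\label{thm:rad}
Let $\phi_{ia}\in[-1,1]^{J\times[\ell]}$ for $i\in[q]$ and $a\in[k]$, and put $f_i(x):=\max_a\ip{\phi_{ia}}x$. Then
\[
\E\max_{x\in\cX}\sum_{i=1}^q\eta_if_i(x)\le C\sqrt{q\log\ell\cdot\min\{\log(kq),\ \log k\log(k\ell)\}}.
\]
\end{theorem}

Fix a maximizer $X=X(\eta)$, which takes finitely many values. Write $f=(f_i(X))_i$, and let $a_i$ be the least label attaining $f_i(X)$. Our task is to bound $\E\ip\eta f$.

\subsection{Chaining with Resampled Observations}

A \emph{probe} is a pair $(j,b)$ with $j\sim J$ and $b\sim X(j,\cdot)$. Let $B_1,B_2,\dots$ be probes. We also allow \emph{messages} $Y_0,Y_1,\dots$, to be chosen later. Given $\eta$, all probes and messages are independent, and their laws depend only on $X$. Define
\[
U_s:=(B_1,\dots,B_{2^s},Y_0,\dots,Y_s),\qquad
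\cF_s:=\sigma(U_s),\qquad
D_s:=\frac1q\sum_i\E\Var(f_i\mid\cF_s).
\]

\begin{lemma}[Chaining]\label{lem:chain}
With $L=\lceil\log_2q\rceil$,
\[
\E\ip\eta f\le C\sqrt q\,\Bigl(\log\ell+\sum_{s\ge0}2^{-s}\MI(X;Y_s)\Bigr)^{1/2}\Bigl(1+\sum_{s=0}^L2^sD_s\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Shared information.} Let $U_s'$ be a copy of $U_s$, conditionally independent of it given $X$, and put $I_s:=\MI(U_s;U_s')$. The chain rule gives $I_s=2\MI(X;U_s)-\MI(X;U_s,U_s')$. Write $\kappa(t):=\MI(X;B_1,\dots,B_t)$. By conditional independence,
\[
\MI(X;U_s)\le\kappa(2^s)+\sum_{u\le s}\MI(X;Y_u),\qquad \MI(X;U_s,U_s')\ge\kappa(2^{s+1}).
\]
The terms $2^{-s}(2\kappa(2^s)-\kappa(2^{s+1}))$ telescope, and $\kappa(1)\le\log\ell$. Therefore
\begin{equation}\label{eq:info}
\sum_{s=0}^L2^{-s}I_s\le2\log\ell+4\sum_{s\ge0}2^{-s}\MI(X;Y_s).
\end{equation}

\emph{Resampling.} Let $\Phi_s(U_s)=\E[f\mid U_s]$. Using only $U_s$ and fresh randomness, draw $\tilde U_s$ from the conditional law of $U_s'$ given $U_s$. Put $\hat f_s:=\Phi_s(\tilde U_s)$. The pair $(U_s,\tilde U_s)$ has the same law as $(U_s,U_s')$, so data processing gives $\MI(\eta;\hat f_s)\le I_s$. The same identity of laws gives
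\[
\norm{f-\hat f_s}_{L_2}\le\norm{f-\Phi_s(U_s)}_{L_2}+\norm{\Phi_s(U_s)-\Phi_s(U_s')}_{L_2}\le3\sqrt{qD_s}.
\]
Both facts concern only the law of $(\eta,\hat f_s)$. By repeating the experiment for each $s$, we may assume that $\hat f_0,\dots,\hat f_L$ are conditionally independent given $\eta$. Then $\MI(\eta;\hat f_s-\hat f_{s-1})\le I_s+I_{s-1}$, where we set $\hat f_{-1}=0$, $I_{-1}=0$, and $D_{-1}=1$.

\emph{Summation.} By~\eqref{eq:dv},
\[
\E\ip\eta{\hat f_L}\le C\sqrt q\sum_{s=0}^L\sqrt{2^{-s}(I_s+I_{s-1})}\,\sqrt{2^s(D_s+D_{s-1})}.
\]
Cauchy--Schwarz and~\eqref{eq:info} bound this as claimed. The remainder $\E\ip\eta{f-\hat f_L}$ is at most $3q\sqrt{D_L}\le3\sqrt{q\,2^LD_L}$, which obeys the same bound.
\end{proof}

\subsection{Conditioning on the Maximizing Label}

\begin{lemma}\label{lem:first}
With constant messages, $\sum_{s=0}^L2^sD_s\le C\log(kq)$.
\end{lemma}

\begin{proof}
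Fix $i$, and let $O:=(a_i,\lfloor\sqrt q\,f_i\rfloor)$. This variable takes at most $k(2\sqrt q+2)$ values. Put $\cG_t=\sigma(B_1,\dots,B_t)$, $x_t=\E[X\mid\cG_t]$, and $x_t^O=\E[X\mid\cG_t,O]$.

The inequalities $\ip{\phi_{i,a_i}}X\ge\ip{\phi_{ia}}X$ survive conditioning on $(\cG_t,O)$, because $O$ determines $a_i$. Hence $\E[f_i\mid\cG_t,O]=f_i(x_t^O)$. Since $\abs{\phi_{ia}}\le1$, Pinsker's inequality gives
\[
\E\bigl(f_i(x_t^O)-f_i(x_t)\bigr)^2\le\E\,\E_j\norm{x_t^O(j,\cdot)-x_t(j,\cdot)}_1^2\le2\,\MI(O;B_{t+1}\mid\cG_t).
\]
Also $\Var(f_i\mid\cG_t,O)\le1/q$. Thus $\E\Var(f_i\mid\cG_t)\le1/q+2\MI(O;B_{t+1}\mid\cG_t)$, and the chain rule yields
\[
\sum_{t=0}^{2^L-1}\E\Var(f_i\mid\cG_t)\le2+2\log\bigl(k(2\sqrt q+2)\bigr).
\]
The summands are nonincreasing, so $\sum_{s\le L}2^s\E\Var(f_i\mid\cG_{2^s})$ is at most twice this sum. Averaging over $i$ finishes the proof.
\end{proof}

\subsection{Removing the Dependence on the Sample Size}

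The term $\log q$ above comes from rounding $f_i$. We avoid it by adding Gaussian measurements of $X$.

\begin{lemma}\label{lem:second}
There are messages with $\sum_{s\ge0}2^{-s}\MI(X;Y_s)\le C$ and $\sum_{s\ge0}2^sD_s\le C\log k\log(k\ell)$.
\end{lemma}

\begin{proof}
Put $N:=k\ell$ and $m:=\lceil\log_2(N\ell)\rceil\le C\log(k\ell)$. For a quantity $w$ indexed by $(i,a)$, write $\av w:=\frac1q\sum_{i,a}w(i,a)$. We often suppress the index $(i,a)$.

\medskip\noindent\emph{The messages.}
We have $\norm X\le1$ and $\norm\phi^2\le\ell$. Hence the operator $\Sigma:=N^{-1}\av{\phi\otimes\phi}$ has trace at most one. Let $(e_l)$ be an orthonormal eigenbasis, with eigenvalues $\lambda_l$. Define
\[
Y_s:=2^s\Sigma^{1/2}X+Z_s,
\]
where the $Z_s$ are independent standard Gaussian vectors for our inner product. With $\xi_l^2=\E\ip X{e_l}^2$, the Gaussian channel bound gives $\MI(X;Y_s)\le\frac12\sum_l\log(1+4^s\lambda_l\xi_l^2)$. For $u\ge0$ we have $\sum_s2^{-s}\log(1+4^su^2)\le Cu$, by splitting the sum at $2^su=1$. Therefore
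\[
\sum_s2^{-s}\MI(X;Y_s)\le C\sum_l\sqrt{\lambda_l}\,\xi_l\le C.
\]

\medskip\noindent\emph{Reduction to martingale increments.}
Define
\[
X_t:=\E[X\mid\cF_t],\qquad \Delta_t:=X_{t+1}-X_t,\qquad Q_t(i,a):=2^t\ip{\phi_{ia}}{\Delta_t}^2.
\]
Let $\pi_t(i,a):=\Prob(a_i=a\mid\cF_t)$ and $\pi_t^*:=\max_{u\le t}\pi_u$. By Doob's maximal inequality, a $[0,1]$-valued martingale with mean $\alpha$ has expected supremum at most $\alpha+\alpha\log(1/\alpha)$. Summing over $a$ gives
\begin{equation}\label{eq:doob}
\E\av{\pi_\infty^*}\le1+\log k.
\end{equation}
Let $X'$ be a conditionally independent copy of $X$ given $\cF_s$. Since $f_i(X)-f_i(X')\le\ip{\phi_{i,a_i}}{X-X'}$,
\[
\E\Var(f_i\mid\cF_s)=\E\bigl(f_i(X)-f_i(X')\bigr)_+^2
\le\E\ip{\phi_{i,a_i}}{X-X_s}^2+\E\sum_a\pi_s(i,a)\ip{\phi_{ia}}{X-X_s}^2.
\]
The infinite sequence of probes determines $X$, so $X-X_s=\sum_{t\ge s}\Delta_t$. Cauchy--Schwarz then gives $2^s\ip\phi{X-X_s}^2\le4\sum_{t\ge s}2^{-(t-s)/2}Q_t$. As $Q_t$ is $\cF_{t+1}$-measurable, $\E Q_t(i,a_i)=\E\sum_a\pi_{t+1}(i,a)Q_t(i,a)$. Summing over $s$, we obtain
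\begin{equation}\label{eq:goal}
\sum_{s\ge0}2^sD_s\le32\sum_{t\ge0}\E\av{\pi^*_{t+1}Q_t}.
\end{equation}
The term $t=0$ is $O(\log k)$ because $Q_0\le4$. From now on, $t\ge1$.

\medskip\noindent\emph{A spectral decomposition.}
For $u\in\mathbb Z$, let $V_u$ be the span of the $e_l$ with $\lambda_l>2^{-u}$. Define the random Euclidean norms
\[
\norm h_s^2:=\E_j\sum_b\bigl(X_s(j,b)+1/\ell\bigr)h(j,b)^2.
\]
They satisfy $\norm h^2/\ell\le\norm h_s^2\le2\norm h^2$ and $\norm\phi_s^2\le2$. Let $\Pi_t^-$ and $\Pi_t^+$ be the projections onto $V_{t-m}$ and $V_{t+m}$ that are orthogonal for $\norm\cdot_{t-1}$. They are $\cF_{t-1}$-measurable. In the original norm, $\Pi_t^\pm$ and $\mathrm{Id}-\Pi_t^\pm$ have operator norm at most $\sqrt{2\ell}$. Split $\phi$ into a head, a band, and a tail:
\[
\phi=\Pi_t^-\phi+(\Pi_t^+-\Pi_t^-)\phi+(\mathrm{Id}-\Pi_t^+)\phi.
\]
Define $Q_t^{\rm head},Q_t^{\rm band},Q_t^{\rm tail}$ as $Q_t$, with these parts in place of $\phi$. Then $Q_t$ is at most three times their sum.

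Let $\gamma_t:=\norm{(\Pi_t^+-\Pi_t^-)\phi}_{t-1}$. We claim that for every $(i,a)$ and $s\ge0$,
\begin{equation}\label{eq:band}
\E\Bigl[\sum_{t>s}\gamma_t^2\Bigm|\cF_s\Bigr]\le4m.
\end{equation}
Indeed, $d_s(u):=\min_{h\in V_u}\norm{\phi-h}_s^2\in[0,2]$ is a minimum of affine functions of $X_s$, so it is a supermartingale in $s$. Pythagoras gives $\gamma_t^2=d_{t-1}(t-m)-d_{t-1}(t+m)$. Hence $P_t:=\sum_{u=t-m}^{t+m-1}d_{t-1}(u)\in[0,4m]$ satisfies $\E[P_{t+1}\mid\cF_{t-1}]\le P_t-\gamma_t^2$. Summing proves~\eqref{eq:band}.

\medskip\noindent\emph{The tail.}
The vector $(\mathrm{Id}-\Pi_t^+)^*\Delta_t$ is orthogonal to $V_{t+m}$, where adjoints refer to the original inner product. Thus
\[
\av{Q_t^{\rm tail}}=2^tN\norm{\Sigma^{1/2}(\mathrm{Id}-\Pi_t^+)^*\Delta_t}^2\le2N\ell\,2^{-m}\norm{\Delta_t}^2.
\]
Since $\sum_t\E\norm{\Delta_t}^2\le1$, we get
\begin{equation}\label{eq:tail}
\sum_t\E\av{Q_t^{\rm tail}}\le2.
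\end{equation}

\medskip\noindent\emph{The head.}
We bound increments by exhibiting estimators. Suppose $h$ is $\cF_{t-1}$-measurable, $\hat H$ is $\cF_t$-measurable, and $R=\ip hX-\hat H$. Then $\ip h{\Delta_t}=\E[R\mid\cF_{t+1}]-\E[R\mid\cF_t]$, so for $\nu\ge1$,
\begin{equation}\label{eq:est}
\E\bigl[\abs{\ip h{\Delta_t}}^\nu\bigm|\cF_{t-1}\bigr]\le2^\nu\,\E\bigl[\abs R^\nu\bigm|\cF_{t-1}\bigr].
\end{equation}
For $h=\Pi_t^-\phi$, take $\hat H=2^{-t}\ip{\Sigma^{-1/2}h}{Y_t}$, with the inverse taken on $V_{t-m}$. Its conditional mean squared error is $4^{-t}\norm{\Sigma^{-1/2}h}^2$. Hence
\[
\E\av{Q_t^{\rm head}}\le4\cdot2^{-t}N\,\E\fro{\Sigma^{-1/2}\Pi_t^-\Sigma^{1/2}}^2.
\]
The operator on the right is the identity on $V_{t-m}$. On $V_{t-m}^\perp$ it has rank at most $\dim V_{t-m}$ and norm at most $\sqrt{2\ell}$, because the eigenvalues of $\Sigma$ there are smaller than those on $V_{t-m}$. Its squared Frobenius norm is thus at most $3\ell\dim V_{t-m}$. Since $\sum_t2^{-t}\dim V_{t-m}\le2^{1-m}\sum_l\lambda_l$, we get
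\begin{equation}\label{eq:head}
\sum_t\E\av{Q_t^{\rm head}}\le24N\ell\,2^{-m}\le24.
\end{equation}

\medskip\noindent\emph{The band.}
Given $X$ and $\cF_{t-1}$, the $2^{t-1}$ new probes in $U_t$ are independent, and $h(B)$ has mean $\ip hX$ for a probe $B$. We use them in~\eqref{eq:est} to prove
\begin{equation}\label{eq:moments}
\E[Q_t^{\rm band}\mid\cF_{t-1}]\le8\gamma_t^2,\qquad
\E[(Q_t^{\rm band})^2\mid\cF_{t-1}]\le C\ell^2\gamma_t^4,\qquad
\Prob(Q_t>T\mid\cF_{t-1})\le2e^{-cT}
\end{equation}
for all $T>0$. Let $h$ be the band, and let $h^2$ be its entrywise square. The empirical mean of $h$ has variance at most $2^{1-t}\ip{h^2}X$. Averaging over $X$ and using $\ip{h^2}{X_{t-1}}\le\gamma_t^2$ gives the first estimate.

For the second, put $w^2=\ell\gamma_t^2$, so that $\ip{h^2}X\le\norm h^2\le w^2$ for every value of $X$. Clip $h$ at $\pm2^{t/2}w$ before averaging. The bias is at most $2^{-t/2}w$. The fourth central moment of the average is at most $C(2^{-2t}w^4+2^{-3t}\cdot2^tw^4)$. Now apply~\eqref{eq:est} with $\nu=4$.

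For the third, use the empirical mean of $\phi$ itself. By Hoeffding's inequality its error has $L_\nu$ norm at most $C\sqrt\nu\,2^{-t/2}$ for all $\nu\ge1$. By~\eqref{eq:est} the same holds for $\ip\phi{\Delta_t}$, which gives the tail bound.

\medskip\noindent\emph{Conclusion.}
Because $0\le\pi^*_{t-1}\le\pi^*_{t+1}\le1$,
\begin{align*}
\pi^*_{t+1}Q_t&\le T(\pi^*_{t+1}-\pi^*_{t-1})+\pi^*_{t-1}Q_t+Q_t\one[Q_t>T]\\
&\le T(\pi^*_{t+1}-\pi^*_{t-1})+6(Q_t^{\rm head}+Q_t^{\rm tail})+3\pi^*_{t-1}Q_t^{\rm band}+3Q_t^{\rm band}\one[Q_t>T].
\end{align*}
Apply $\sum_{t\ge1}\E\av\cdot$ to these four terms. The first gives at most $2T(1+\log k)$ by~\eqref{eq:doob}. The second gives $O(1)$ by~\eqref{eq:tail} and~\eqref{eq:head}. For the third, set $\pi^*_{-1}=0$ and use~\eqref{eq:moments}, \eqref{eq:band}, and~\eqref{eq:doob}:
\[
\sum_{t\ge1}\E\av{\pi^*_{t-1}Q_t^{\rm band}}
\le8\sum_{s\ge0}\E\av{(\pi^*_s-\pi^*_{s-1})\textstyle\sum_{t>s}\gamma_t^2}\le32m(1+\log k).
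\]
For the fourth, conditional Cauchy--Schwarz and~\eqref{eq:moments} give at most
\[
C\ell e^{-cT/2}\sum_t\E\av{\gamma_t^2}\le CNm\,e^{-cT/2}.
\]
This is $O(1)$ when $T$ is a sufficiently large constant multiple of $m$. Hence the right side of~\eqref{eq:goal} is $O(m\log k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rad}]
Apply Lemma~\ref{lem:chain} once with Lemma~\ref{lem:first} and once with Lemma~\ref{lem:second}, and take the smaller bound.
\end{proof}

\section{Application I: Max-\texorpdfstring{$r$}{r}CSPs over Large Alphabets}\label{sec:csp}

We now reduce the gain of a Max-$r$CSP to Theorem~\ref{thm:rad}. Symmetrization introduces a second sample, and doubling the mass of the sampled variables would cost a factor exponential in $r$. We avoid this by making the choice between the two samples part of the label.

\begin{proof}[Proof of Theorem~\ref{thm:csp}(a)]
Restricting an optimal assignment gives the lower bound. The upper bound is trivial for $q\le r^2$, so assume $q>r^2$.

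\emph{Independent draws.} Let $\Omega=[n]\times[k]$. Define a symmetric function $G\colon\Omega^r\to[0,1]$ by the payoff tables, with value zero when a variable is repeated. Put $F(\mu):=\int G\,d\mu^{\otimes r}$. For a distribution $\omega$ on $[n]$, let $Z_\omega$ be the set of distributions on $\Omega$ with first marginal $\omega$. Its support function is
\[
h_{Z_\omega}(v)=\sum_i\omega_i\max_av(i,a).
\]
Let $\omega_0$ be uniform. Since $F$ is affine in each block $\mu(i,\cdot)$, its maximum on $Z_{\omega_0}$ is attained by an assignment, and so is at most $\val_g$.

Let $\hat\omega$ be the empirical distribution of independent uniform draws $i_1,\dots,i_q$. Complete $\{i_1,\dots,i_q\}$ uniformly at random to a $q$-element set $S$, which is then uniform. With probability at least $1-r^2/q$, a further $r$ independent draws from $\hat\omega$ are distinct. Given this event and $S$, they form a uniform $r$-subset of $S$, by symmetry. Using an optimal assignment of $S$, we conclude that
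\begin{equation}\label{eq:iid}
\E\val_g(S)-\val_g\le\frac{r^2}q+\E\max_{Z_{\hat\omega}}F-\max_{Z_{\omega_0}}F.
\end{equation}

\emph{Symmetrization.} Write $H_{y,z}(i):=\frac1r\max_av(y,z)(i,a)$. By Lemma~\ref{lem:comp}, the difference of the two maxima is at most
\[
\frac rq\max_{y\in Z_{\hat\omega},\,z\in Z_{\omega_0}}\sum_{t=1}^q\bigl(H_{y,z}(i_t)-\E_{i\sim\omega_0}H_{y,z}(i)\bigr).
\]
Take a second independent sample $i_1',\dots,i_q'$. Let $\mathcal Y$ consist of all averages $\frac1q\sum_ty_t$ in which $y_t$ is a distribution on $\{i_t,i_t'\}\times[k]$. This set contains $Z_{\hat\omega}$ and is unchanged by exchanging $i_t$ with $i_t'$. Jensen's inequality and random exchanges therefore give
\begin{equation}\label{eq:sym}
\E\max_{Z_{\hat\omega}}F-\max_{Z_{\omega_0}}F\le\frac{2r}q\,\E\max_{y\in\mathcal Y,\,z\in Z_{\omega_0}}\sum_t\eta_tH_{y,z}(i_t).
\end{equation}

\emph{Encoding.} Fix both samples. The number $v(y,z)(i_t,a)/r$ is the mean of $G((i_t,a),u_2,\dots,u_r)$, where $\theta$ is uniform on $[0,1]$ and, given $\theta$, the points $u_2,\dots,u_r$ are drawn independently from $\theta y+(1-\theta)z$.

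Generate each point in two stages. First choose a \emph{slot}: a uniform sample position in $[q]$ with probability $\theta$, and otherwise a uniform variable in $[n]$. Then choose a symbol in $[2]\times[k]$, according to a law determined by $y$, $z$, and the slot. The symbol gives the label and, for a sample position, says which of the two samples to use.

Let $J$ be the space of $(r-1)$-tuples of slots. Its law does not depend on $y$ or $z$. Let $[\ell]$ index the tuples of symbols, so that $\ell=(2k)^{r-1}$. Then $v(y,z)(i_t,a)/r=\ip{\phi_{ta}}x$, where $\phi_{ta}(j,b)\in[0,1]$ is the corresponding value of $G$ and $x=x(y,z)\in\cX$ does not depend on $(t,a)$. Theorem~\ref{thm:rad} now bounds~\eqref{eq:sym}. Since $\log(k\ell)\le2r\log k$ and $r^2/q\le r/\sqrt q$, substitution into~\eqref{eq:iid} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
For the stated $q$, Theorem~\ref{thm:csp}(a) bounds the bias by $\eps/2$. Replacing one element of $S$ affects an $r/q$ fraction of its constraints, and so changes $\val_g(S)$ by at most $r/q$. Exposing the elements in random order and applying Azuma's inequality gives
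\[
\Prob\bigl(\abs{\val_g(S)-\E\val_g(S)}>\eps/2\bigr)\le2\exp\bigl(-q\eps^2/(8r^2)\bigr)\le\delta.\qedhere
\]
\end{proof}

\section{Application II: Quantum Ground-State Energies}\label{sec:quantum}

Let $P(H)$ be the least energy of a pure product state. When $\opn{h_e}\le1$, a uniform $q$-element set $S$ satisfies
\begin{equation}\label{eq:product}
\bigl|q^{-r}P(H_S)-n^{-r}P(H)\bigr|=O_{r,d}(q^{-1/2})
\end{equation}
with probability at least $0.99$. For terms on exactly $r$ particles this is~\cite[Lemma~7.1]{BW26}; smaller terms change the left side by $O_r(1/q)$. It remains to show that product states approximate the ground-state energy at the same rate.

\begin{proposition}[Product-state approximation]\label{prop:product}
Every Hamiltonian $H=\sum_{1\le\abs e\le r}h_e$ on $n$ particles of dimension $d$ satisfies
\[
0\le P(H)-E_0(H)\le O_r(1)\,(nd)^{(r-1)/2}\Bigl(\sum_e\opn{h_e}^2\Bigr)^{1/2}.
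\]
\end{proposition}

\begin{proof}
The first inequality is the variational principle. For the second, let $\psi$ be a ground state. Following~\cite{JWX26}, choose a unit product vector whose overlap with $\psi$ has maximum modulus. Choose local bases, indexed by $\{0,\dots,d-1\}$, in which this vector is $\varphi=\lvert0\cdots0\rangle$. Rescale $\psi$ so that $\ip\varphi\psi=1$. Write $\psi=\sum_{U\subseteq[n]}\psi_U$, where $\psi_U$ collects the basis strings whose nonzero positions are exactly $U$. Thus $\psi_\emptyset=\varphi$.

For $z\in\mathbb C^{n(d-1)}$, consider the polynomial
\[
\Psi(z):=\sum_{b\in\{0,\dots,d-1\}^n}\psi(b)\prod_{i:\,b_i\ne0}z_{i,b_i}.
\]
It is the overlap of $\psi$ with a product vector of norm $\prod_i(1+\norm{z_i}^2)^{1/2}$. By maximality, $\abs{\Psi(z)}\le\exp(\norm z^2/2)$. Averaging over a common phase shows that its homogeneous part $\Psi_s$ of degree $s$ obeys the same bound. Cauchy's estimate gives $\norm{\nabla\Psi_s}\le\exp(2)<8$ on the unit ball, so $\norm{\nabla\Psi_s(z)}\le8\norm z^{s-1}$ everywhere.

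Let $z$ be a standard complex Gaussian vector. Square-free monomials in $z$ are orthonormal, so for $1\le s\le r$,
\begin{equation}\label{eq:levels}
s\sum_{\abs U=s}\norm{\psi_U}^2=\E\norm{\nabla\Psi_s(z)}^2\le64\,\E\norm z^{2s-2}=O_r\bigl((nd)^{s-1}\bigr).
\end{equation}

Now $E_0(H)=\ip\varphi{H\psi}$, and $\ip\varphi{h_e\psi_U}=0$ unless $U\subseteq e$. Therefore
\[
P(H)-E_0(H)\le\ip\varphi{H\varphi}-\ip\varphi{H\psi}
\le\sum_e\opn{h_e}\Bigl(\sum_{\emptyset\ne U\subseteq e}\norm{\psi_U}^2\Bigr)^{1/2}.
\]
A set of size $s$ lies in at most $rn^{r-s}$ of the sets $e$. Cauchy--Schwarz and~\eqref{eq:levels} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
The case $q=n$ is exact. Otherwise, Proposition~\ref{prop:product} shows that $n^{-r}(P(H)-E_0(H))$ and $q^{-r}(P(H_S)-E_0(H_S))$ are both $O_{r,d}(q^{-1/2})$. Together with~\eqref{eq:product}, this gives $\abs{q^{-r}E_0(H_S)-n^{-r}E_0(H)}\le\eps$ when $C_{r,d}$ is large enough.
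\end{proof}

The matching lower bound of $\Omega(\eps^{-2})$ particles is~\cite[Corollary~A.6]{BW26}.

\section{Conclusion}

In each interaction, the hindsight gain needs to be charged for the fluctuation of only one weight at a time, and the other weights enter through their means. Over finite alphabets, the gain decays as $q^{-1/2}$ with a coefficient polynomial in $r$ and $\log k$. Together with Theorem~\ref{thm:quantum}, these results answer the questions of~\cite{BW26} on nonuniform retention, on combining the optimal accuracy with large arity and alphabets, and on entanglement. Two gaps remain in our bounds.

\paragraph{Very small errors.}
For fixed $r$, the sample size needed for gain $\eps$ lies between $\eps^{-2}\log^2k$ and $\eps^{-2}\log^3k$, up to constants. We proved that the first is correct when $\eps\ge k^{-O(1)}$. Replacing $\log k\log(k\ell)$ by $\log(k\ell)$ in Theorem~\ref{thm:rad} would extend this to all small $\eps$.

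\paragraph{Arity.}
Our lower bound does not grow with $r$, and we do not claim that the powers of $r$ in Theorem~\ref{thm:sample} are optimal.

\appendix
\section{Lower Bound}\label{sec:lower}

In the instance below, a variable on the left names one of $h$ blocks of $h$ bits and claims its contents. A variable on the right supplies one hash bit for every block. Labels of $h$ bits then allow an assignment to adapt to $h^2$ separate fluctuations of the sample.

\begin{proof}[Proof of Theorem~\ref{thm:csp}(b)]
Let $h=\lfloor\log_2k\rfloor$. By duplicating labels, we may take the alphabet to be $\mathbb F_2^h$. The expectation $\E\val_g(S)$ is nonincreasing in $q$, as one sees by restricting an optimal assignment to a random subset. We may thus assume $q\ge h^2$. It also suffices to treat $r=2$: assigning to an $r$-set the average payoff of its pairs leaves every normalized optimum unchanged.

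\emph{The instance.} Let $n$ be a large multiple of $4h^22^h$. Half of the variables are \emph{left} variables, divided equally among the types $(u,t,s)\in[h]\times[h]\times\mathbb F_2$. The others are \emph{right} variables, divided equally among the types $w\in\mathbb F_2^h$. For a left variable with label $a$ and a right variable with label $b$, put
\[
G:=\one[a_t=s]\,(-1)^{\ip aw+b_u}.
\]
Put $G=0$ for two variables on the same side. The payoff is $g=(1+G)/2$.

\emph{The full optimum.} Fix labels on the right, and let $\beta_u(a)$ be the average of $(-1)^{\ip aw+b_u}$ over the right variables. For $a\ne a'$,
\[
\abs{\beta_u(a)}+\abs{\beta_u(a')}\le\max_\pm\E_w\bigl|(-1)^{\ip aw}\pm(-1)^{\ip{a'}w}\bigr|=1.
\]
For a left variable of type $(u,t,s)$, the average of $G$ over the right side is at most $\max_{a:\,a_t=s}\abs{\beta_u(a)}$. These two maxima, for $s=0$ and $s=1$, sum to at most one. Hence, under every assignment, the sum of $G$ over all pairs is at most $\frac12(n/2)^2$.

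\emph{The sampled optimum.} Suppose $S$ contains $L$ left and $R$ right variables, with $N_{uts}$ of type $(u,t,s)$. Define $z_u\in\mathbb F_2^h$ by letting its $t$th bit be a value of $s$ that maximizes $N_{uts}$. Label each left variable by its block $z_u$, and each right variable by $b=(\ip{z_u}w)_{u\in[h]}$. Every sign in $G$ is then positive, so the sum of $G$ over pairs in $S$ equals
\[
\frac R2\Bigl(L+\sum_{u,t}\abs{W_{ut}}\Bigr),\qquad W_{ut}:=N_{ut0}-N_{ut1}.
\]
Since $\E[LR]/\binom q2=(n/2)^2/\binom n2$, it follows that
\begin{equation}\label{eq:lower}
\E\val_g(S)-\val_g\ge\frac1{2q^2}\,\E\Bigl[R\sum_{u,t}\abs{W_{ut}}\Bigr].
\end{equation}

As $n\to\infty$, the right side converges to its value for independent types. In that model, $q/4\le L\le3q/4$ with probability bounded below by an absolute constant. Given such an $L$, each $W_{ut}$ is a sum of independent symmetric $\{0,\pm1\}$-valued variables, with total variance $v=L/h^2\ge1/4$. Its fourth moment is at most $3v^2+v\le7v^2$, so its absolute mean is at least $\sqrt{v/7}$. For large $n$, the right side of~\eqref{eq:lower} is therefore at least
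\[
c\,q^{-2}\cdot q\cdot h^2\cdot\frac{\sqrt q}h=\frac{ch}{\sqrt q}.\qedhere
\]
\end{proof}

\begin{thebibliography}{BCCFM26}

\bibitem[AAV18]{AAV18}
A.~R. Asadi, E.~Abbe, and S.~Verd\'u.
Chaining mutual information and tightening generalization bounds.
In \emph{NeurIPS}, 2018.

\bibitem[AIM14]{AIM14}
S.~Aaronson, R.~Impagliazzo, and D.~Moshkovitz.
AM with multiple Merlins.
In \emph{CCC}, 2014. arXiv:1401.6848.

\bibitem[BCCFM26]{BCCFM26}
M.~Bernasconi, M.~Castiglioni, A.~Celli, G.~Farina, and G.~Malavolta.
A subsampling theorem for constraint satisfaction problems with large arity.
arXiv:2608.00203, 2026.

\bibitem[Ber23]{Ber23}
T.~Bergamaschi.
Improved product-state approximation algorithms for quantum local Hamiltonians.
In \emph{ICALP}, 2023.

\bibitem[BH13]{BH13}
F.~G.~S.~L. Brand\~ao and A.~W. Harrow.
Product-state approximations to quantum ground states.
In \emph{STOC}, 2013.

\bibitem[BHHS11]{BHHS11}
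B.~Barak, M.~Hardt, T.~Holenstein, and D.~Steurer.
Subsampling mathematical relaxations and average-case complexity.
In \emph{SODA}, 2011.

\bibitem[BK26]{BK26}
I.~Bender and R.~Krauthgamer.
Optimal sample complexity for Max-Cut.
arXiv:2611.03205, 2026.

\bibitem[BW26]{BW26}
X.~Bei and W.~Wu.
The optimizer's windfall: Bounding hindsight gain under random restrictions.
arXiv:2611.03468, 2026.

\bibitem[CCMT14]{CCMT14}
A.~Chakrabarti, G.~Cormode, A.~McGregor, and J.~Thaler.
Annotations in data streams.
\emph{ACM Transactions on Algorithms}, 11(1), 2014.

\bibitem[FR19]{FR19}
D.~J. Foster and A.~Rakhlin.
$\ell_\infty$ vector contraction for Rademacher complexity.
arXiv:1911.06468, 2019.

\bibitem[JWX26]{JWX26}
F.~G. Jeronimo, P.~Wu, and H.~Xu.
Optimal quantum de Finetti theorems via argmax rounding.
arXiv:2608.02590, 2026.

\bibitem[Mau16]{Mau16}
A.~Maurer.
A vector-contraction inequality for Rademacher complexities.
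In \emph{ALT}, 2016. arXiv:1605.00251.

\bibitem[RT12]{RT12}
P.~Raghavendra and N.~Tan.
Approximating CSPs with global cardinality constraints using SDP hierarchies.
In \emph{SODA}, 2012.

\bibitem[RZ16]{RZ16}
D.~Russo and J.~Zou.
Controlling bias in adaptive data analysis using information theory.
In \emph{AISTATS}, 2016.

\end{thebibliography}
\end{document}
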